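\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{{\em Q.E.D.}\medskip}

\begin{document}

\begin{center}
\Large\bf
The Hamiltonian density property of holomorphic symplectic manifolds
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.2in}
\begin{center}{\bf Abstract}\end{center}

A necessary and sufficient condition is given for a symplectic Stein manifold
$(X,\omega)$ of dimension $2n$ to have the Hamiltonian density property,
together with its algebraic version. First it is shown that the powers of any
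indecomposable set of Poisson generators generate a Lie algebra containing every
function $a$ for which $a\omega^n$ is exact. It follows that the density
property holds if and only if the Hamiltonians with complete flows generate the
functions as a Poisson algebra and their periods detect the middle homology of
$X$. The property is then established for the smooth affine Nakajima quiver
varieties of finite and affine type $A$ with arbitrary dimension and framing
vectors, which include the spin and the cyclic Calogero-Moser spaces. It is also
established for the moduli spaces of $SU(2)$ monopoles and for the cotangent
bundles of all holomorphically flexible Stein manifolds. This extends results of
Forstneri\v c on $\C^{2n}$ and of Andrist and Huang on the ordinary
Calogero-Moser space.

\newpage

\section{Introduction}

In this paper we determine when the Hamiltonian vector fields of a symplectic
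Stein manifold can be approximated by Lie combinations of complete Hamiltonian
vector fields. We then apply the answer to the Calogero-Moser spaces and their
relatives.

The subject goes back to the work of Anders\'en and Lempert \cite{A,AL} on the
automorphisms of $\C^n$. Varolin \cite{V} isolated the underlying condition, the
density property, which requires that the complete holomorphic vector fields
generate a dense Lie algebra. It has a counterpart for each geometric structure
(for reviews, see \cite{Fbook,FK}). Let $X$ be a connected Stein manifold of
dimension $2n>0$ with a holomorphic symplectic form $\omega$. We call a function
$f$ {\em complete} if the flow of
\begin{equation}
\xi_f=\{f,\,\cdot\,\}
\end{equation}
exists for all complex times. One says that $X$ has the {\em Hamiltonian density
property} if the Lie algebra generated by the complete functions is dense in
$\cO(X)$. A smooth affine symplectic variety has the {\em algebraic} Hamiltonian
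density property if the complete regular functions generate the whole Lie
algebra $\C[X]$. The algebraic property implies the analytic one. Their interest
lies in the symplectic Anders\'en-Lempert theorem \cite{AH}, by which
Hamiltonian isotopies of Runge domains can then be approximated by global
symplectic automorphisms.

For arbitrary and for volume preserving vector fields, the criteria of Kaliman
and Kutzschebauch \cite{KK1,KK2} have produced large classes of examples. These
criteria exploit the fact that a complete field stays complete when multiplied
by any of its first integrals. In the symplectic case most of this freedom is
lost, because $a\xi_f$ preserves $\omega$ only if $da\wedge df=0$. Above
dimension two, where symplectic and volume forms cease to be the same thing, the
property has been studied one class of examples at a time. It was proved for
$\C^{2n}$ by Forstneri\v c \cite{F}, for closed coadjoint orbits by Deng and
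Wold \cite{DW}, and for Wilson's Calogero-Moser space \cite{W} by Andrist and
Huang \cite{AH}, after Andrist \cite{An} had obtained the ordinary density
property of that space. The paper \cite{AH} is the closest to ours, and its
proof is a calculation with traces of matrices. We are not aware of an earlier
general criterion.

The difficulty is the difference between Poisson algebras and Lie algebras. In
examples one can often find complete functions from which all others are
obtained by brackets {\em and products}, whereas the density property allows
only brackets. We shall see that products can be dispensed with, up to an
explicit topological obstruction. Our main result, Theorem 5, states that $X$
has the Hamiltonian density property if and only if
\begin{itemize}
\item[(i)] the complete functions generate a dense Poisson subalgebra of
$\cO(X)$, and
\item[(ii)] for every non-zero $\gamma\in H_{2n}(X,\C)$ there is a complete $f$
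with $\int_\gamma f\omega^n\neq0$.
\end{itemize}

The argument is arranged as follows. In section 2 we state a result on Lie
algebras generated by powers, Theorem 1, in which flows play no role. We also
construct generating series whose coefficients lie in such a Lie algebra. In
section 3 these series are turned into a differential operator with image in the
Lie algebra, and the order of the operator is lowered to one. The final step,
which spreads a non-zero module over the whole manifold by invariance, follows
the strategy of \cite{KK1}. The criterion is deduced in section 4. Section 5
applies it to cotangent bundles (Theorem 6), monopole spaces (Theorem 7) and
quiver varieties (Theorem 9), and section 6 collects the results. Three of the
proofs are placed in appendices.

\section{The Lie algebra generated by powers}

We treat two settings together. In the {\em algebraic case} $X$ is a smooth
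connected affine variety with an algebraic symplectic form, $A=\C[X]$, and all
tensor fields and differential operators are algebraic. In the {\em analytic
case} $X$ is a connected symplectic Stein manifold and $A=\cO(X)$, with the
topology of locally uniform convergence. In the analytic case the algebra
`generated' by a set always means the closed algebra. In both cases $A$ is an
integral domain, and $\dim X=2n>0$.

The basic theory of Stein manifolds \cite{H,Fbook} will be used freely. We
single out the following consequence of Nakayama's lemma, respectively of
Cartan's theorems.
\begin{itemize}
\item[(C)] If a module of global sections of a vector bundle on a smooth affine
variety spans every fibre, then it contains all sections. On a Stein manifold
such a module is dense in the space of all sections.
\end{itemize}

Define the divergence of a vector field $\eta$ by
$L_\eta\omega^n=(\dv\eta)\,\omega^n$. Then
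\begin{equation}
\dv(a\xi_f)=\{f,a\}\qquad(\forall a,f\in A).
\label{div}
\end{equation}
Contraction with $\omega^n$ identifies vector fields with $(2n-1)$-forms.
Moreover, the global de Rham complex computes $H^*(X,\C)$, by Cartan's Theorem B
or by Grothendieck's theorem \cite{G}. Hence the period map
\begin{equation}
\Pi:A\to H_{2n}(X,\C)^*,\qquad \Pi(a)(\gamma)=\int_\gamma a\,\omega^n,
\label{per}
\end{equation}
is surjective, and its kernel is the space of all divergences. By (\ref{div}),
this kernel contains every Poisson bracket.

We say that a set $F\subset A$ of non-constant functions is {\em
indecomposable} if it cannot be partitioned into two non-empty subsets
$F_1,F_2$ with $\{F_1,F_2\}=0$. Equivalently, the graph on $F$ whose edges join
the non-commuting pairs is connected.

\stat{Theorem 1}{Let $F$ be an indecomposable set that generates $A$ as a
Poisson algebra. Then the Lie algebra $\g$ generated by the powers $f^m$
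$(f\in F,\ m\geq0)$ contains $\ker\Pi$.}

\noindent{\em Remarks.} The theorem determines $\g$ completely, since modulo
$\ker\Pi$ nothing is generated beyond the powers themselves. Indecomposability
cannot be dropped. Indeed, on a product $X_1\times X_2$ the functions pulled
back from the factors generate only sums $a_1+a_2$ as a Lie algebra.
\medskip

To handle all powers simultaneously, we collect them into exponentials. For a
tuple $g=(g_1,\dots,g_k)$ of elements of $A$ and formal variables
$\tau=(\tau_1,\dots,\tau_k)$, put $\tau\cdot g=\sum_i\tau_ig_i$. We call $g$
{\em admissible} if there exists a non-zero {\em polynomial} $c\in A[\tau]$ such
that
\begin{equation}
c(\tau)\,e^{\tau\cdot g}\in\g[[\tau]].
\label{adm}
\end{equation}
For example, a single $f\in F$ is admissible with $c=1$. By an {\em iterated
bracket} we mean a function $\{f_1,\{f_2,\dots,\{f_{r-1},f_r\}\dots\}\}$ with
$r\geq1$ and $f_i\in F$.

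\stat{Proposition 2}{Under the assumptions of Theorem 1, any finitely many
iterated brackets occur among the entries of an admissible tuple all of whose
entries are iterated brackets.}

\pf Two admissible tuples that do not commute can be concatenated, by taking the
bracket of their series (\ref{adm}). Concatenating $g$ with its image under an
infinitesimal flow adjoins the functions $\{f,g_i\}$ to $g$. The details are in
appendix A. \qed

Write $c=\sum_\alpha c_\alpha\tau^\alpha$ in multi-index notation, and for a
polynomial $P$ in $t=(t_1,\dots,t_k)$ set
\begin{equation}
D(P)=\sum_\alpha c_\alpha\cdot(\partial^\alpha P)\circ g .
\label{D}
\end{equation}
The series in (\ref{adm}) equals $\sum_\beta D(t^\beta)\tau^\beta/\beta!$. Thus
(\ref{adm}) says precisely that $D(P)\in\g$ for every polynomial $P$.

\section{Does $\g$ contain every divergence?}

In this section we prove Theorem 1. The iterated brackets generate $A$ as a
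commutative algebra. In the algebraic case Proposition 2 therefore gives an
admissible tuple $g$, with entries in $\g$, such that
\begin{equation}
g:X\to\Omega\quad\hbox{is a closed embedding,}
\label{emb}
\end{equation}
where $\Omega=\C^k$. We then put $R=\C[t]$. In the analytic case we show in
appendix B that it suffices to treat the situation in which (\ref{emb}) holds
for an open polynomial polyhedron $\Omega\subset\C^k$. We assume this, and put
$R=\cO(\Omega)$. Such an $\Omega$ is Stein, and the polynomials are dense in $R$
by the Oka-Weil theorem.

In both cases the pull-back $R\to A$ is surjective, and the operator (\ref{D})
maps all of $R$ into $\g$. Apart from this and (\ref{emb}), we shall use only
that the Lie algebra $\g$ contains the $g_i$ and all powers of one non-constant
function, and that it is closed in the analytic case.

The operator (\ref{D}) may differentiate in directions transversal to $X$. These
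derivatives can be removed by the argument underlying Kashiwara's equivalence
for $D$-modules \cite{HTT}.

\stat{Proposition 3}{There exists a non-zero differential operator $D$ on $X$,
of finite order, such that $D(A)\subset\g$.}

\pf Among the operators of the form (\ref{D}) that have a non-zero coefficient
and map $R$ into $\g$, choose one of the smallest order $m$. Let $I$ be the
kernel of $R\to A$. For $h\in I$, the map $P\mapsto D(hP)$ has the form
(\ref{D}) and takes values in $\g$. Its terms of order $m$ are multiplied by
$h\circ g=0$, so by minimality it is zero. Hence $D(I)=0$.

Near a point of $X$, choose holomorphic coordinates $(z',z'')$ on $\Omega$ in
which $X$ is given by $z''=0$. At each point of $X$ in this chart, the $m$-jet
of any germ vanishing on $X$ is the $m$-jet of an element of $I$. Consequently,
when $D$ is written in these coordinates, the coefficients of all derivatives
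involving $z''$ vanish. So $D$ is the composite of the restriction to $X$ and a
non-zero differential operator on $X$. The latter maps $A$ into $\g$, because
$R\to A$ is surjective. \qed

One consequence is that $\g$ leaves very few modules invariant. Denote by
$\mathcal T_m$ the $A$-module of sections of the symmetric power $S^mTX$, and by
$\sigma_E\in\mathcal T_m$ the symbol of degree $m$ of a differential operator
$E$ of order at most $m$.

\stat{Proposition 4}{Let $\mathcal S\subset\mathcal T_m$ be a non-zero
$A$-submodule that is invariant under the Lie derivatives along $\xi_u$ for all
$u\in\g$. Then $a\mathcal T_m\subset\mathcal S$ for some non-zero $a\in A$. In
the algebraic case $\mathcal S=\mathcal T_m$, and the same holds in the analytic
case if $\mathcal S$ is closed.}

\pf Take $D$ from Proposition 3. Choose $x\in X$ such that the principal symbol
of $D$ is non-zero at $x$ and the space $\mathcal S(x)$ of values at $x$ is
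non-zero. By the Cauchy-Kovalevskaya theorem, the equation $Db=u$ has a local
solution for every germ $u$ at $x$. Since $A$ realizes all finite jets, every
$2$-jet at $x$ is realized by an element of $D(A)\subset\g$. In particular,
every element of $sp(T_xX)$ is the linearization of a field $\xi_u$, $u\in\g$,
that vanishes at $x$. Therefore $\mathcal S(x)$ is invariant under $sp(T_xX)$.
The representation $S^mT_xX$ is irreducible, whence $\mathcal S(x)=S^mT_xX$.

Choose $s_1,\dots,s_N\in\mathcal S$ that form a basis at $x$, and a section
$\theta$ of the line bundle $(\Lambda^NS^mTX)^*$ with $\theta(x)\neq0$. The
function $a=\theta(s_1\wedge\dots\wedge s_N)$ is non-zero, and Cramer's rule
gives
\begin{equation}
a\,s=\sum_{i=1}^N
\theta(s_1\wedge\dots\wedge s_{i-1}\wedge s\wedge s_{i+1}\wedge\dots\wedge s_N)
\,s_i\in\mathcal S\qquad(\forall s\in\mathcal T_m).
\end{equation}
This proves the first statement.

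The ideal $\mathfrak a=\{a\in A\mid a\mathcal T_m\subset\mathcal S\}$ is thus
non-zero. It is invariant under $\xi_u$ for $u\in\g$, because
$\xi_u(a)s=L_{\xi_u}(as)-aL_{\xi_u}s$. Suppose that $\mathfrak a$ has a common
zero $y$, and take $a\in\mathfrak a$ with the smallest order of vanishing at
$y$. The fields $\xi_{g_i}$ span $T_yX$ by (\ref{emb}), so some
$\xi_{g_i}(a)\in\mathfrak a$ vanishes to a smaller order, a contradiction. Hence
$\mathcal S$ spans every fibre, and (C) gives the second statement. \qed

\noindent{\bf Proof of Theorem 1.} Let $m$ be the order of the operator in
Proposition 3. Consider the space $J$ of differential operators $E$ of order at
most $m$ that satisfy $E(A)\subset\g$. If $E\in J$, $a\in A$ and $u\in\g$, then
$E\circ a$ and $[\xi_u,E]$ belong to $J$, and their symbols are $a\sigma_E$ and
$L_{\xi_u}\sigma_E$. The first part of Proposition 4 therefore applies to the
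module of symbols of $J$. Fix $f\in F$. Since $df\neq0$, we obtain an $E\in J$
for which the function
\begin{equation}
s:=\sigma_E(df,\dots,df)
\end{equation}
is not identically zero.

The $m$-fold commutator of $E$ with $f$ is the operator of multiplication by
$m!\,s$. In other words,
\begin{equation}
m!\,sb=\sum_{j=0}^m(-1)^j\binom mj f^jE(f^{m-j}b)\qquad(\forall b\in A).
\end{equation}
Taking the Poisson bracket with $f$, we find
\begin{equation}
m!\,\{f,sb\}=\sum_{j=0}^m\frac{(-1)^j}{j+1}\binom mj
\left\{f^{j+1},\,E(f^{m-j}b)\right\}.
\label{key}
\end{equation}
Both arguments of each bracket on the right belong to $\g$. By (\ref{div}), the
non-zero vector field $s\xi_f$ therefore belongs to
\begin{equation}
\mathcal V=\{\eta\in\mathcal T_1\mid \dv(b\eta)\in\g\ \ \forall b\in A\}.
\end{equation}
This is an $A$-submodule, which is closed in the analytic case. It is invariant
under $\xi_u$ for $u\in\g$, since $\dv\xi_u=0$ implies
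\begin{equation}
\dv\bigl(b[\xi_u,\eta]\bigr)=\{u,\dv(b\eta)\}-\dv\bigl(\{u,b\}\eta\bigr).
\end{equation}
Proposition 4 now gives $\mathcal V=\mathcal T_1$. Taking $b=1$, we see that
$\g$ contains every divergence. \qed

\section{The density criterion}

We now return to complete functions, which in the algebraic case are understood
to be regular. Their flows need not be algebraic. Notice that if
$f_1,\dots,f_r$ are complete and commute pairwise, then every polynomial
$P(f_1,\dots,f_r)$ is complete. Indeed, the $f_i$ are conserved by its flow,
which is the composite of the flows of the $f_i$ for the times
$t\,\partial_iP(f_1,\dots,f_r)$.

\stat{Theorem 5}{A connected symplectic Stein manifold $X$ of dimension $2n>0$
has the Hamiltonian density property if and only if the following conditions
hold:
\begin{itemize}
\item[{\rm(i)}] the complete functions generate $A$ as a Poisson algebra;
\item[{\rm(ii)}] for every non-zero $\gamma\in H_{2n}(X,\C)$ there is a complete
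$f\in A$ with $\int_\gamma f\omega^n\neq0$.
\end{itemize}
For a smooth connected affine symplectic variety, the same conditions with
$A=\C[X]$ are equivalent to the algebraic Hamiltonian density property. In both
cases, {\rm(i)} alone implies that the Lie algebra generated by the complete
functions contains $\ker\Pi$.}

\pf Condition (i) is obviously necessary. So is (ii), because all Poisson
brackets have zero periods.

Assume (i), and let $F$ be the set of all non-constant complete functions. Each
$f\in F$ has a partner $f'\in F$ with $\{f,f'\}\neq0$, since otherwise $f$ would
commute with all of $A$. Suppose that $F$ is partitioned into non-empty subsets
$F_1,F_2$ with $\{F_1,F_2\}=0$. Choose $f_i\in F_i$ and partners $f_i'$, which
necessarily lie in $F_i$. The function $f_1'+f_2'$ is complete, and it commutes
neither with $f_1$ nor with $f_2$. It thus belongs to $F$ but to neither of the
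two subsets. This contradiction shows that $F$ is indecomposable. The powers of
the elements of $F$ are complete, so by Theorem 1 the Lie algebra $\g$ generated
by the complete functions contains $\ker\Pi$.

If $\g\neq A$, then some non-zero linear functional, continuous in the analytic
case, vanishes on $\g$. It factors through $\Pi$. In the algebraic case
$H_{2n}(X,\C)$ has finite dimension, so the functional is the period over a
class $\gamma\neq0$. In the analytic case $H_{2n}(X,\C)^*$ is a product of at
most countably many copies of $\C$, and $\Pi$ is a continuous surjection of
Fr\'echet spaces. By the open mapping theorem the induced functional on the
product is continuous. It therefore depends on finitely many coordinates, and is
again given by a class $\gamma\neq0$. In either case (ii) fails. \qed

\noindent{\em Remark.} By the Andreotti-Frankel theorem, a Stein manifold of
dimension $d$ has no homology above degree $d$. Hence (ii) is vacuous whenever
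$X$ has the homotopy type of a Stein manifold of smaller dimension. For example,
(i) for $X$ implies the Hamiltonian density property of $X\times\C^2$.

\section{Verification of the criterion}

\subsection{Cotangent bundles}

A Stein manifold is called {\em holomorphically flexible} if the complete
holomorphic vector fields span each of its tangent spaces. This holds for every
Stein homogeneous space of a complex Lie group, and for every Stein manifold
with the ordinary density property \cite{FK}.

\stat{Theorem 6}{If $Y$ is a connected, holomorphically flexible Stein manifold
of dimension $n>0$, then $T^*Y$ has the Hamiltonian density property. If $Y$ is
affine and its tangent spaces are spanned by complete algebraic vector fields,
then $T^*Y$ has the algebraic Hamiltonian density property.}

\pf The functions pulled back from $Y$ are complete, since their flows translate
the fibres. A complete vector field on $Y$, viewed as a fibrewise linear
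function, generates the cotangent lift of its flow and is complete as well. The
$m$-fold products of such fields span every fibre of $S^mTY$. By (C), the
algebra generated by the complete functions contains all fibrewise polynomial
functions. These exhaust $A$ in the algebraic case and are dense in the analytic
case, so (i) holds. Finally, $H_{2n}(T^*Y,\C)=H_{2n}(Y,\C)=0$. \qed

\subsection{Monopole spaces}

Let $\mathcal M_n$, $n\geq1$, be the affine variety of pairs of coprime
polynomials $(p,q)$ with $q$ monic of degree $n$ and $\deg p<n$. By Donaldson's
theorem \cite{Do}, this is the moduli space of framed $SU(2)$ monopoles of
charge $n$. It carries the Atiyah-Hitchin symplectic form \cite{AHi}, which up
to sign is $\sum_i d\log p(\beta_i)\wedge d\beta_i$ where $q$ has distinct roots
$\beta_i$. The corresponding brackets \cite{FG} are
$\{p(z),p(w)\}=\{q(z),q(w)\}=0$ and
\begin{equation}
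\{p(z),q(w)\}=\frac{p(z)q(w)-p(w)q(z)}{z-w}.
\label{AHb}
\end{equation}

\stat{Theorem 7}{Every $\mathcal M_n$ has the algebraic Hamiltonian density
property.}

\pf Modulo $q(z)$, the right hand side of (\ref{AHb}) is $p(z)$ times the
polynomial $(q(w)-q(z))/(z-w)$. Thus the flow of a coefficient of $q$ fixes $q$
and multiplies $p$ by an exponential in the algebra $\C[z]/(q)$. It is therefore
complete. Let $p_1$ be the coefficient of $z^{n-1}$ in $p$. Then (\ref{AHb})
gives
\begin{equation}
\{p_1,q(w)\}=-p(w).
\label{p1}
\end{equation}
The flow of $p_1$ is $(p,q)\mapsto(p,q-tp)$, which is also complete. By
(\ref{p1}), the Poisson algebra generated by the complete functions contains all
coefficients of $p$ and $q$.

Let $\tilde p$ be the inverse of $p$ modulo $q$, of degree less than $n$. The
involution $(p,q)\mapsto(\tilde p,q)$ reverses the symplectic form, so this
Poisson algebra contains the coefficients of $\tilde p$ too. It then contains
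$\prod_i\tilde p(\beta_i)$, the inverse of the resultant of $q$ and $p$. This
proves (i). The translations of $z$ identify $\mathcal M_n$ with the product of
$\C$ and the smooth affine subvariety $\sum_i\beta_i=0$, so (ii) is vacuous.
\qed

\subsection{Calogero-Moser spaces and quiver varieties}

Fix $\ell\geq1$ and finite dimensional $\Z/\ell$-graded vector spaces
$V=\bigoplus_kV_k$ and $W=\bigoplus_kW_k$. Let $e_k$ be the projection of $V$
onto $V_k$. Denote by $M$ the space of quadruples of linear maps
\begin{equation}
x,y:V\to V,\qquad i:W\to V,\qquad j:V\to W
\end{equation}
of degrees $1,-1,0,0$, respectively. In homogeneous bases, the non-zero brackets
of the allowed matrix entries are
\begin{equation}
\{x_{ab},y_{ba}\}=1,\qquad\{i_{a\alpha},j_{\alpha a}\}=1 .
\end{equation}
The group $G=\prod_kGL(V_k)$ acts on $M$ with moment map $\mu=xy-yx+ij$. Choose
$\lambda=\sum_k\lambda_ke_k$ such that $G$ acts freely on $\mu^{-1}(\lambda)$,
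as it does for generic $\lambda$, and put
\begin{equation}
X_\lambda(V,W)=\mu^{-1}(\lambda)/G .
\label{quiver}
\end{equation}
This is a smooth affine symplectic variety \cite{N}, and it is irreducible when
non-empty \cite{CB}. We assume that it has positive dimension.

The varieties (\ref{quiver}) are the smooth affine Nakajima varieties of the
cyclic quiver. Those of finite type $A$ arise when some $V_k$ is zero. For
$\ell=1$ one obtains the Calogero-Moser space \cite{W} if $\dim W=1$, and the
phase space of the Gibbons-Hermsen spin system \cite{GH} in general. If all
$V_k$ have dimension $n$ and $W=W_0=\C$, one obtains the Calogero-Moser space of
the wreath product $(\Z/\ell)\wr S_n$ \cite{EG}.

Number a homogeneous basis of $W$ by $\alpha=1,\dots,w$, and write
$i_\alpha\in V$ and $j_\alpha\in V^*$ for the components of $i$ and $j$. For a
word $p$ in $x,y$ we set
\begin{equation}
T_k(p)=\tr(e_kp),\qquad S_{\alpha\beta}(p)=j_\alpha\,p\,i_\beta .
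\label{TS}
\end{equation}
These functions generate $\C[M]^G$ \cite{LP,L}, and hence also the coordinate
ring $A$ of (\ref{quiver}).

A $G$-invariant function that is complete on $M$ descends to a complete function
on (\ref{quiver}). We need two kinds of them. The first kind consists of
\begin{equation}
T_k(x^m),\quad T_k(y^m),\quad S_{\alpha\beta}(x^m),\quad S_{\alpha\beta}(y^m)
\qquad(m\geq0).
\label{shear}
\end{equation}
Along the flow of $T_k(x^m)$ or $S_{\alpha\beta}(x^m)$, the map $x$ is constant,
the pair $(i,j)$ obeys a linear equation with constant coefficients, and $y$ is
found by a quadrature. The same applies with $x$ and $y$ exchanged, so the
functions (\ref{shear}) are complete.

The second kind is given by the Gelfand-Tsetlin construction (cf.\
\cite{GS,KW}):
\begin{equation}
H_{k,r,m}=\tr(e_kZ_r^m),\qquad Z_r=xy+\sum_{\alpha\leq r}i_\alpha j_\alpha
\qquad(0\leq r\leq w,\ m\geq1).
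\label{GT}
\end{equation}
Here $Z_r$ is the moment map of the auxiliary action of $G$ given by
\begin{equation}
x\mapsto ux,\qquad y\mapsto yu^{-1},\qquad i_\alpha\mapsto ui_\alpha,\qquad
j_\alpha\mapsto j_\alpha u^{-1}\quad(\alpha\leq r),
\label{aux}
\end{equation}
which fixes the remaining $i_\alpha,j_\alpha$. The flow of $H_{k,r,m}$ conserves
$Z_r$ and is given by (\ref{aux}) with $u=\exp(-tm\,e_kZ_r^{m-1})$. It is
complete, and it conjugates $Z_{r'}$ for every $r'\leq r$. Hence the functions
(\ref{GT}) commute pairwise, and all elements of the subalgebra $\Gamma\subset
A$ that they generate are complete.

\stat{Proposition 8}{The functions (\ref{shear}) and (\ref{GT}) generate $A$ as
a Poisson algebra. Moreover, $A=\Gamma+\{A,A\}$, where $\{A,A\}$ is the linear
span of all brackets.}

\pf Both statements reduce to calculations with the generators (\ref{TS}) modulo
products. These are carried out in appendix C. \qed

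\stat{Theorem 9}{Every variety $X_\lambda(V,W)$ in (\ref{quiver}) has the
algebraic Hamiltonian density property.}

\pf The first statement of Proposition 8 gives condition (i) of Theorem 5. The
second gives $\Pi(\Gamma)=\Pi(A)$, which implies (ii) because $\Pi$ is
surjective. \qed

\section{Conclusion}

We have characterized the connected symplectic Stein manifolds of positive
dimension $2n$ that have the Hamiltonian density property. They are those on
which the complete functions generate a dense Poisson algebra and the periods
$\int_\gamma f\omega^n$ of the complete functions detect every non-zero class
$\gamma\in H_{2n}(X,\C)$. The algebraic property of an affine variety is
characterized in the same way. Both statements rest on Theorem 1, according to
which the powers of an indecomposable set of Poisson generators yield, by Lie
operations alone, every function with zero periods.

The criterion was verified for the quiver varieties (\ref{quiver}) of finite and
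affine type $A$, for the monopole spaces $\mathcal M_n$, and for the cotangent
bundles of holomorphically flexible Stein manifolds. The Hamiltonian density
property of the ordinary Calogero-Moser space \cite{AH} is the case
$\ell=\dim W=1$ of Theorem 9, and that of $\C^{2n}$ \cite{F} is the case
$Y=\C^n$ of Theorem 6. We have not determined which varieties of other quivers
satisfy the criterion, and we do not know whether condition (ii) can fail when
(i) holds.

\appendix
\numberwithin{equation}{section}

\section{Proof of Proposition 2}

Let $g,g'$ be tuples in $A$, and let $c\in A[\tau]$, $c'\in A[\rho]$ be non-zero
polynomials in separate sets of variables. The Leibniz rule gives
\begin{equation}
\{c\,e^{\tau\cdot g},\,c'e^{\rho\cdot g'}\}=C\,e^{\tau\cdot g+\rho\cdot g'},
\label{A1}
\end{equation}
where
\begin{equation}
C=cc'\{\tau\cdot g,\rho\cdot g'\}+c\{\tau\cdot g,c'\}
+c'\{c,\rho\cdot g'\}+\{c,c'\}.
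\label{A2}
\end{equation}
The homogeneous part of $C$ of degree $\deg c+\deg c'+2$ is the product of the
top parts of $c$ and $c'$ with $\sum_{i,j}\tau_i\rho_j\{g_i,g_j'\}$. Since $A$
is an integral domain,
\begin{equation}
C\neq0\quad\hbox{whenever}\quad\{g_i,g_j'\}\neq0\ \hbox{for some }i,j.
\label{A3}
\end{equation}
In this situation, if $g$ and $g'$ are admissible, then so is $(g,g')$.

The given iterated brackets involve finitely many elements of $F$. As $F$ is
indecomposable and does not commute with itself, these elements lie in a finite
indecomposable subset $F_0\subset F$ with at least two elements. Order $F_0$ so
that each element after the first fails to commute with an earlier one.
Adjoining the elements one at a time, we see that $F_0$ is admissible.

We next prove the following claim. {\em If $g$ is admissible, its entries do not
all commute, and $f\in F$, then $(g_1,\dots,g_k,\{f,g_1\},\dots,\{f,g_k\})$ is
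admissible.}

Let $\varepsilon$ be a formal parameter. The map
$\phi=\exp(\varepsilon\xi_f)$ is an algebra automorphism of $A[[\varepsilon]]$
that preserves $\g[[\varepsilon]]$. If $c$ is as in (\ref{adm}), we therefore
have
\begin{equation}
\left\{c(\tau)e^{\tau\cdot g},\,\phi\bigl(c(\rho)e^{\rho\cdot g}\bigr)\right\}
=C\,e^{\tau\cdot g+\rho\cdot\phi(g)}\in\g[[\tau,\rho,\varepsilon]].
\label{A4}
\end{equation}
By (\ref{A2}), $C$ is a polynomial in $(\tau,\rho)$ with coefficients in
$A[[\varepsilon]]$. By (\ref{A3}), it is non-zero already at $\varepsilon=0$.
Make the substitution
\begin{equation}
\tau=\zeta-\chi/\varepsilon,\qquad\rho=\chi/\varepsilon,
\end{equation}
which is linear and invertible over $\C((\varepsilon))$. It acts separately on
each homogeneous component in $(\tau,\rho)$. Hence it turns (\ref{A4}) into a
power series in $(\zeta,\chi)$ whose coefficients are Laurent series in
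$\varepsilon$ over $\g$.

The polynomial $C$ becomes $\varepsilon^\nu(C_0+O(\varepsilon))$, with an
integer $\nu$ and a non-zero $C_0\in A[\zeta,\chi]$. The exponent becomes
\begin{equation}
\zeta\cdot g+\chi\cdot\frac{\phi(g)-g}{\varepsilon}
=\zeta\cdot g+\chi\cdot\{f,g\}+O(\varepsilon).
\end{equation}
Taking the coefficient of $\varepsilon^\nu$, we obtain
\begin{equation}
C_0\,e^{\zeta\cdot g+\chi\cdot\{f,g\}}\in\g[[\zeta,\chi]],
\end{equation}
which proves the claim.

Starting from $F_0$, we apply the claim repeatedly with suitable $f\in F_0$.
Each step keeps the old entries and adjoins only iterated brackets. After
finitely many steps the tuple contains the prescribed ones.

\section{Reduction to the embedded case}

Here we justify the assumption (\ref{emb}) in the analytic case of Theorem 1.
Let $\eta$ be a holomorphic vector field on $X$ and let $K\subset X$ be compact
and connected. It is enough to approximate $\dv\eta$ uniformly on $K$ by
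elements of $\g$.

Choose a closed holomorphic embedding $\varphi:X\to\C^N$. Denote by $\Delta_r$
the open polydisc of radius $r$ in $\C^N$, and take $r>1$ such that
$\varphi(K)\subset\Delta_{r-1}$. The open set $X'=\varphi^{-1}(\Delta_{r+2})$ is
relatively compact. Since the polynomials in the iterated brackets are dense in
$\cO(X)$, we can approximate $\varphi$ near the closure of $X'$ by a map
\begin{equation}
\psi=Q\circ g,
\end{equation}
where $g$ is a $k$-tuple of iterated brackets and $Q:\C^k\to\C^N$ is polynomial.
By Proposition 2 we may enlarge $g$ so that it is admissible. For a sufficiently
close approximation, $\psi$ is an injective immersion on $X'$, and its
components differ there from those of $\varphi$ by less than $1$.

The set $X'\cap\psi^{-1}(\Delta_r)$ contains $K$ and lies in the compact subset
$\varphi^{-1}(\overline{\Delta}_{r+1})$ of $X'$. Hence $\psi$ maps it properly
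into $\Delta_r$. Let $U$ be its connected component containing $K$, and put
$\Omega=Q^{-1}(\Delta_r)$. Since $Q\circ g:U\to\Delta_r$ is a proper injective
immersion, so is $g:U\to\Omega$.

Let $\g_U$ be the closure of $\g|_U$ in $\cO(U)$. This is a Lie algebra
containing the $g_i$ and the powers of the elements of $F$, and $g$ is
admissible for it. By the identity theorem, the polynomial $c$ remains non-zero
and the elements of $F$ remain non-constant on $U$. The argument of section 3
thus applies to $U$ and $\g_U$. It gives $\dv\eta|_U\in\g_U$, which yields the
required approximation on $K$.

\section{Proof of Proposition 8}

Let $A_{\leq d}\subset A$ be the image of the invariant polynomials on $M$ of
degree at most $d$. Then $\{A_{\leq a},A_{\leq b}\}\subset A_{\leq a+b-2}$. For
a word $p$ of length $|p|$, the generators $T_k(p)$ and $S_{\alpha\beta}(p)$
have degrees $|p|$ and $|p|+2$. When working in degree $d$, we write $\equiv$
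for equality modulo
\begin{equation}
N_d=A_{\leq d-1}+\sum_{0<a<d}A_{\leq a}A_{\leq d-a}.
\end{equation}
We begin with three observations.

\smallskip
(a) On $\mu^{-1}(\lambda)$ one has $xy-yx=\lambda-\sum_\gamma
i_\gamma j_\gamma$. Thus exchanging adjacent letters $x,y$ changes
$S_{\alpha\beta}(p)$ by an element of $N_d$. It changes $T_k(p)$ by an element
of $N_d$ and a combination of functions $S_{\gamma\gamma}(p')$ of degree $d$,
where $p'$ has one $x$ and one $y$ fewer than $p$. In particular,
$A_{\leq d}/N_d$ is spanned by the $S_{\alpha\beta}(x^ay^b)$ and $T_k(x^ay^b)$
of degree $d$.

\smallskip
(b) Let the basis vector $\alpha$ belong to $W_k$. When (\ref{GT}) is expanded,
the terms with two or more factors of the form $i_\gamma j_\gamma$ are products
of generators. Therefore
\begin{equation}
H_{k,\alpha,m+1}-H_{k,\alpha-1,m+1}\equiv(m+1)S_{\alpha\alpha}((xy)^m),
\qquad H_{k,0,m}=T_k((xy)^m).
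\label{C2}
\end{equation}

\smallskip
(c) The function $K=\frac12\tr\bigl((xy)^2\bigr)\in\Gamma$ commutes with $i$ and
$j$, and satisfies $\{K,x\}=-xyx$ and $\{K,y\}=yxy$. By (a),
\begin{equation}
\{K,S_{\alpha\beta}(x^ay^b)\}\equiv(b-a)\,S_{\alpha\beta}(x^{a+1}y^{b+1}).
\label{C3}
\end{equation}
The same formula holds for $T_k$, up to functions $S_{\gamma\gamma}(p')$ of the
same degree.

\medskip
Let $B$ be the Poisson algebra generated by (\ref{shear}) and (\ref{GT}). We
prove that $A_{\leq d}\subset B$ by induction on $d$. The case $d=0$ is trivial,
and for $d>0$ the induction hypothesis gives $N_d\subset B$. Consider first
$S_{\alpha\beta}(x^ay^b)$ of degree $d$. If $a=0$ or $b=0$, it appears in
(\ref{shear}). If $a,b>0$ and $a\neq b$, it belongs to $B$ by (\ref{C3}). If
$a=b$ and $\alpha=\beta$, it belongs to $B$ by (\ref{C2}) and (a). The remaining
case follows from the identity
\begin{equation}
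\{S_{\alpha\beta}(1),S_{\beta\beta}(x^ay^a)\}=S_{\alpha\beta}(x^ay^a)
\qquad(\alpha\neq\beta),
\end{equation}
both sides of which vanish if $\alpha$ and $\beta$ belong to different $W_k$.
Thus $B$ contains all $S_{\alpha\beta}(p)$ of degree $d$. The functions
$T_k(x^ay^b)$ are now obtained in the same way from (\ref{shear}), (b) and (c).
Hence $B=A$.

It remains to show that $A=\Gamma+\{A,A\}$. If $\ell=1$, then the flow of
$\tr x$ translates $y$ by a multiple of the identity. The derivation
$\xi_{\tr x}$ is thus locally nilpotent, and it sends $s=\tr y/\dim V$ to $1$.
Consequently $A$ is a polynomial ring in $s$ over the kernel of this derivation,
which acts as $\partial/\partial s$. It is surjective, and so $A=\{A,A\}$.

Suppose now that $\ell\geq2$. Let $\bar A=\bigoplus_dA_{\leq d}/A_{\leq d-1}$,
with the induced bracket of degree $-2$, and let $\mathfrak m$ be its ideal of
elements of positive degree. There are no invariants of degree one, so
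$\{\mathfrak m,\mathfrak m\}\subset\mathfrak m$. Since $\bar A$ is finitely
generated,
\begin{equation}
\mathfrak l=\mathfrak m/\mathfrak m^2=\bigoplus_{d>0}A_{\leq d}/N_d
\end{equation}
is a finite dimensional Lie algebra. Each $\mathfrak m^s/\mathfrak m^{s+1}$ is a
quotient of the $\mathfrak l$-module $S^s\mathfrak l$.

Choose numbers $c_\alpha$ such that $1,c_1,\dots,c_w$ are linearly independent
over $\mathbb Q$, and let $h\in\mathfrak l$ be the class of
$\tr(xy)+\sum_\alpha c_\alpha S_{\alpha\alpha}(1)$. The operator $\ad h$
multiplies the classes of $S_{\alpha\beta}(x^ay^b)$ and $T_k(x^ay^b)$ by
\begin{equation}
b-a+c_\alpha-c_\beta\qquad\hbox{and}\qquad b-a,
\end{equation}
respectively. It is therefore diagonalizable. By (a) and (\ref{C2}), its kernel
$\mathfrak h$ is spanned by the classes of the functions (\ref{GT}).

We claim that
\begin{equation}
S^s\mathfrak l=S^s\mathfrak h+\mathfrak l\cdot S^s\mathfrak l\qquad(s\geq1),
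\label{C7}
\end{equation}
where the dot denotes the adjoint action. The argument is the usual one for the
injectivity of the Chevalley restriction map. A linear form $\theta$ that
annihilates the right hand side defines an invariant polynomial
$u\mapsto\theta(u^s)$ on $\mathfrak l$, which vanishes on $\mathfrak h$. The map
\begin{equation}
\mathfrak l\times\mathfrak h\to\mathfrak l,\qquad(v,u)\mapsto e^{\ad v}u,
\end{equation}
is a submersion at $(0,h)$, because $\mathfrak l=[\mathfrak l,h]\oplus\mathfrak
h$. The polynomial thus vanishes on an open set. Hence $\theta=0$, and
(\ref{C7}) follows.

Let $\bar\Gamma\subset\bar A$ be the graded subalgebra generated by the images
of the $H_{k,r,m}$ in degree $2m$. By (\ref{C7}),
\begin{equation}
\mathfrak m^s\subset\bar\Gamma+\{\bar A,\bar A\}+\mathfrak m^{s+1}
\qquad(s\geq1).
\end{equation}
All of these spaces are graded, and in any fixed degree $\mathfrak m^s$ is zero
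for large $s$. Therefore $\bar A=\bar\Gamma+\{\bar A,\bar A\}$. Lifting to $A$,
we obtain $A_{\leq d}\subset\Gamma+\{A,A\}+A_{\leq d-1}$ for every $d$, and
induction on $d$ completes the proof.

\end{document}
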